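\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\rz}{{\rm RZ}}
\newcommand{\pf}{{\rm PF}}
\newcommand{\sep}{\preceq}
\newcommand{\seps}{\prec}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\ii}{{\rm i}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\ {#3}&#4\end{pmatrix}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\ {#3}&#4\end{smallmatrix}\right)}

\title{Necessary and sufficient conditions\\ in the method of interlacing zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the interlacing criterion of Liu and Wang to combinations of any
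number of polynomials with coefficients of any degree. For every acyclic
pattern of interlacing relations and every interval, we determine all
combinations that are forced to interlace. As applications we show that the
nice matrices of Liu and Wang, together with their triangular degenerations,
generate all $2\times2$ matrices that preserve interlacing, whereas larger
matrices have no generators of bounded degree. We also prove Stahl's
conjecture on the genus polynomials of triangular prisms.
\end{abstract}

\section{Introduction}

Many polynomials in combinatorics are given by recurrence relations. The usual
way to show that they have only real zeros is to prove more, namely that their
zeros interlace, since this property can be carried through an induction. One
therefore wants to know which linear operations preserve interlacing.

A real polynomial is \emph{standard} if it is zero or has a positive leading
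coefficient. We write $\rz$ for the set of real polynomials with only real
zeros and $\pf$ for its subset with nonnegative coefficients; both contain
$0$. Let $f,g\in\rz$ be nonzero and standard, with zeros
$r_1\ge r_2\ge\cdots$ and $s_1\ge s_2\ge\cdots$. We write $g\sep f$ if
$\deg f-\deg g\in\{0,1\}$ and
$$r_1\ge s_1\ge r_2\ge s_2\ge\cdots,$$
and $g\seps f$ if these inequalities are strict. We agree that $0\sep f$ and
$f\sep0$ for all standard $f\in\rz$. A sequence $(f_1,\ldots,f_n)$ of standard
polynomials in $\rz$ is \emph{interlacing} if $f_i\sep f_j$ for all $i<j$.

Liu and Wang derived the reality of zeros of orthogonal, matching, Narayana
and Eulerian polynomials from the following result.

\begin{theorem}[{\cite[Theorems 2.1 and 2.3]{LW}}]\label{LW}
Let $F=af+\sum_l b_lg_l$, where $F,f,g_l$ are standard, $g_l\sep f$, and
$\deg F=\deg f$ or $\deg f+1$. If every $b_l$ is nonpositive at the zeros of
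$f$, then $F\in\rz$ and $f\sep F$.
\end{theorem}

They also considered $F=af+bg$ and $G=cf+dg$ with $g\sep f$. Assuming that $c$
or $d$ is a positive constant, and under conditions on the degrees, they showed
that $G\sep F$ if $ad-bc\ge0$ at the zeros of $G$ \cite[Theorem 2.6]{LW}.

Later work turned to longer sequences (see \cite{AW,CS,Fisk,Lea,SV}). Call a
matrix of real polynomials a \emph{preserver} if it maps every interlacing
sequence in $\pf$, written as a column, to an interlacing sequence in $\pf$.
The most general result that we know of is due to Br\"and\'en.

\begin{theorem}[{\cite[Section 7.8]{Bra}}]\label{Bra}
A matrix $(M_{ij})$ with at least two rows and two columns is a preserver if
and only if its entries have nonnegative coefficients and
$$(\lambda x+\mu)M_{kj}+M_{lj}\sep(\lambda x+\mu)M_{ki}+M_{li}$$
for all $\lambda,\mu>0$, $i<j$ and $k<l$.
\end{theorem}

Neither theorem contains the other. Theorem~\ref{LW} allows arbitrary signs
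and asks for inequalities at finitely many points, but it is only a sufficient
condition for a special form of recurrence. Theorem~\ref{Bra} is exact, but it
needs nonnegative coefficients and all the relations $f_i\sep f_j$, and its
condition is a two-parameter family of new interlacing problems. The following
question includes Problems 1.3 and 1.4 of \cite{LW}.

\begin{problem}\label{prob}
Let $F=\sum_{j=1}^na_jf_j$ and $G=\sum_{j=1}^nc_jf_j$, where $a_j,c_j$ are real
polynomials. Suppose that $f_i\sep f_j$ for certain pairs $(i,j)$. Exactly when
does it follow that $F$ and $G$ have real interlacing zeros?
\end{problem}

Section 2 deals with Problem~\ref{prob}. Theorem~\ref{local} extends
Theorem~\ref{LW}, which is its case $n=1$. For $n=2$ it allows $c$ and $d$ of
any degree, and the sign condition becomes necessary as well as sufficient.
Theorem~\ref{pattern} solves Problem~\ref{prob} for every acyclic set of pairs,
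with no assumption on $a_j$ and $c_j$. It yields a description of preservers
that is free of parameters (Theorem~\ref{finite}). In Section 3 we apply these
results to the factorization problem at the end of \cite{LW}, to a question of
Leander \cite{Lea}, and to a question and a conjecture of Stahl \cite{Stahl}.

\section{Main results}

Let $\HH$ be the open upper half-plane. A \emph{Pick function} is a real
rational function with nonnegative imaginary part on $\HH$, or equivalently, a
function
$$\alpha x+\beta-\sum_k\frac{\rho_k}{x-r_k},\qquad
\alpha\ge0,\quad \rho_k>0,\quad \beta,r_k\in\RR.$$
If $\phi\ne0$ is a Pick function, so is $-1/\phi$. For a nonzero standard
$f\in\rz$ with zeros $r_k$, let $\nu_f(x)$ be the number of zeros greater than
$x$, and let $\arg f(z)=\sum_k\arg(z-r_k)$ for $z\in\HH$. The boundary values
of $\arg f$ are $\pi\nu_f$. In statements about boundary values we always
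ignore finitely many points. The next lemma is classical (see
\cite[Section 6.3]{RS} and \cite{Fisk}).

\begin{lemma}\label{basic}
Let $f,g$ be nonzero and standard, with $g\in\rz$. The following are
equivalent: (i) $f\in\rz$ and $g\sep f$; (ii) $f\in\rz$ and
$0\le\nu_f-\nu_g\le1$; (iii) $f/g$ is a Pick function. If they hold, then
$f'g-fg'\ge0$ on $\RR$ and $0\le\arg f-\arg g<\pi$ on $\HH$.
\end{lemma}

A complex polynomial is \emph{stable} if it is zero or has no zeros in $\HH$.
By the Hermite--Biehler theorem \cite[Section 6.3]{RS}, for real $F,G$ the
polynomial $F+\ii G$ is stable if and only if $F$ and $G$ have real, weakly
alternating zeros and $F'G-FG'\ge0$ on $\RR$. For standard $F,G$ this says that
$G\sep F$. Throughout this section we put
$$\Delta_{ij}=c_ia_j-c_ja_i.$$

\begin{theorem}\label{local}
Let $G=\sum_{j=1}^nc_jf_j$ and $F=\sum_{j=1}^na_jf_j+\sum_lb_lg_l$, where all
polynomials are real and the following conditions hold.
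\begin{enumerate}
\item[(a)] $(f_1,\ldots,f_n)$ and $(c_n,\ldots,c_1)$ are interlacing sequences
of nonzero polynomials, and no point is a zero of every $c_j$.
\item[(b)] Each $g_l$ is standard and $g_l\sep G$.
\item[(c)] $F$ is standard and $\deg F=\deg G$ or $\deg G+1$.
\end{enumerate}
Suppose that every zero $r$ of $G$ satisfies
\begin{equation}\label{sign}
\Delta_{ij}(r)\ge0\ \text{ for all } i<j,\qquad b_l(r)\le0\ \text{ for all } l.
\end{equation}
Then $F,G\in\rz$ and $G\sep F$. More generally, if \eqref{sign} fails at only
$s$ distinct zeros of $G$, then $F$ has at most $2s$ nonreal zeros.
\end{theorem}

\begin{proof}
Let $u_j=c_jf_j$. For $i<j$, the function $\arg u_j-\arg u_i$ is the difference
of $\arg f_j-\arg f_i$ and $\arg c_i-\arg c_j$, which both lie in $[0,\pi)$.
So at each point of $\HH$ the $u_j$ lie in an open half-plane bounded by a line
through $0$. This gives the known fact \cite[Lemma 7.8.3]{Bra} that all
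positive combinations of the $u_j$, including $G$, are in $\rz$.

Put $F_0=\sum_ja_jf_j$. We claim that $F_0/G$ has only simple poles, with
nonpositive residue wherever \eqref{sign} holds. Dividing the $f_j$ by their
greatest common divisor does not change $F_0/G$, so for this claim we may
assume that they have no common zero. Let $G(r)=0$. We show that $G'(r)\ne0$,
and that \eqref{sign} implies $F_0(r)G'(r)\le0$.

First suppose that $u_j(r)=0$ for all $j$. Then $K=\{k:c_k(r)\ne0\}$ and
$L=\{l:f_l(r)\ne0\}$ are nonempty and disjoint. Let $k\in K$ and $l\in L$. By
interlacing, $r$ is a simple zero of $f_k$ and of $c_l$. By Lemma~\ref{basic},
$f_k'f_l$ and $c_l'c_k$ have the sign of $k-l$ at $r$. Hence
$$c_k(r)f_k'(r),\qquad c_l'(r)f_l(r),\qquad (k-l)c_k(r)f_l(r)$$
have the same sign $\varepsilon=\pm1$. The first does not involve $l$ and the
second does not involve $k$, so $\varepsilon$ is independent of both. Thus
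$$G'(r)=\sum_{k\in K}c_k(r)f_k'(r)+\sum_{l\in L}c_l'(r)f_l(r)$$
has sign $\varepsilon$. Since $c_l(r)=0$, condition \eqref{sign} gives
$(k-l)c_k(r)a_l(r)\le0$, so that $\varepsilon a_l(r)f_l(r)\le0$. Summing over
$L$ gives $\varepsilon F_0(r)\le0$.

Now suppose that $u_k(r)\ne0$ for some $k$. If $r$ were a multiple zero of $G$,
then $G+\tau u_k$ would have nonreal zeros near $r$ for small $\tau$ of a
suitable sign. This is impossible, so $G'(r)\ne0$. Let $a,c,c',f,f'\in\RR^n$
denote the vectors of values at $r$. As $c\cdot f=0$, the Cauchy--Binet formula
gives
\begin{equation}\label{CB}
\sum_{i<j}(c_iv_j-c_jv_i)(f_iw_j-f_jw_i)=-(c\cdot w)(v\cdot f),
\qquad v,w\in\RR^n.
\end{equation}
By Lemma~\ref{basic}~(ii) the vector $f$ has at most one change of sign. So
there is a $p$ such that $f_1,\ldots,f_p$ are weakly of one sign and
$f_{p+1},\ldots,f_n$ weakly of the other. Take the shortest final segment of
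the list $p+1,\ldots,n,1,\ldots,p$ that contains an index $j$ with
$u_j(r)\ne0$. Let $e_j=f_j(r)$ on this segment and $e_j=0$ elsewhere. Then
$c\cdot e\ne0$ and $f_ie_j-f_je_i\ge0$ for $i<j$. Assume \eqref{sign} and take
$(v,w)=(a,e)$, $(-c',e)$ and $(a,f')$ in \eqref{CB}. In each case all factors
on the left are nonnegative, so
$$(c\cdot e)F_0(r)\le0,\qquad(c\cdot e)(c'\cdot f)\ge0,\qquad
(c\cdot f')F_0(r)\le0.$$
The first two inequalities give $(c'\cdot f)F_0(r)\le0$. Adding the third, we
get $G'(r)F_0(r)\le0$. This proves the claim.

By (b), each $g_l/G$ has only simple poles, with positive residues. Hence the
claim also holds for $F/G$. If \eqref{sign} never fails, then $F/G$ is a Pick
function by (c), and $G\sep F$. In general let $F/G$ have $N$ poles, so that it
has at most $N+1$ zeros. Consider the $N$ intervals that run from a pole to the
next pole or to $+\infty$, where $F/G$ is positive. Such an interval contains a
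zero if the residues at its finite ends are negative. Thus at least $N-2s$
zeros are real. The number of nonreal zeros is even, so it is at most $2s$.
\end{proof}

For $n=2$ the sign condition cannot be weakened.

\begin{corollary}\label{two}
Let $F=af+bg$ and $G=cf+dg$, where $f,g,c,d$ are nonzero and standard,
$g\seps f$ and $c\seps d$. Suppose that $F$ is standard and $\deg F=\deg G$ or
$\deg G+1$. Then $G\sep F$ if and only if $ad-bc\ge0$ at the zeros of $G$, and
$G\seps F$ if and only if $ad-bc>0$ there.
\end{corollary}

\begin{proof}
By the preceding proof, each zero $r$ of $G$ is real and simple. There is a
$t\ne0$ with $g(r)=tc(r)$ and $f(r)=-td(r)$. At $r$ we then have
$$F=-t(ad-bc),\qquad tG'=t^2(cd'-c'd)+(gf'-g'f)\ge0.$$
So the residue of $F/G$ at $r$ has the sign of $bc-ad$, and Lemma~\ref{basic}
applies.
\end{proof}

We next let the $f_j$ vary. Let $D$ be an acyclic digraph on $\{1,\ldots,n\}$,
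labelled so that $i<j$ for each arc $i\to j$. Let $E\subseteq\RR$ be a closed
interval with ends $-\infty\le\alpha<\beta\le+\infty$. Denote by
$\mathcal F(D,E)$ the set of tuples $(f_1,\ldots,f_n)$ of nonzero standard
polynomials with all zeros in $E$ such that $f_i\sep f_j$ for each arc
$i\to j$. If $\alpha$ is finite, we also require the $f_j$ to have equal
degrees. Consider walks in $D$ that may use arcs in either direction, and let
$m_{ij}$ be the least number of forward steps in a walk from $i$ to $j$. If
there is no such walk, let $m_{ij}=\infty$.

The next theorem solves Problem~\ref{prob}. That the condition involves only
two indices at a time is in the spirit of the edge theorem of control theory
\cite{BHL} and of the theorem of Chudnovsky and Seymour on compatible
polynomials \cite{CS}. The comparison of arguments is also a familiar tool in
control theory.

\begin{theorem}\label{pattern}
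Let $a_j,c_j$ be arbitrary real polynomials, $h_j=a_j+\ii c_j$ and
$J=\{j:h_j\ne0\}$. Put $F=\sum_ja_jf_j$ and $G=\sum_jc_jf_j$. Then $F+\ii G$ is
stable for every $(f_1,\ldots,f_n)\in\mathcal F(D,E)$ if and only if the
following conditions hold.
\begin{enumerate}
\item[(i)] Each $h_j$ is stable.
\item[(ii)] There are continuous branches $\psi_j$ of $\arg h_j$ on $\HH$,
$j\in J$, whose boundary values satisfy, for all $i,j\in J$,
$$\psi_j-\psi_i\le\pi(1-m_{ij})\ \text{ on } E,\qquad
\psi_j-\psi_i\le\pi\ \text{ on }\RR\setminus E.$$
\end{enumerate}
\end{theorem}

\begin{proof}
We may assume that $J\ne\emptyset$. Let
$\theta(z)=\arg(z-\beta)-\arg(z-\alpha)$, where $\arg(z-\alpha)=0$ if
$\alpha=-\infty$ and $\arg(z-\beta)=\pi$ if $\beta=+\infty$. The functions
$\theta$ and $\psi_j$ are bounded and harmonic, and $\theta$ has boundary
values $\pi$ on $E$ and $0$ elsewhere. By the maximum principle, the
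inequalities in (ii) are equivalent to
\begin{equation}\label{inside}
\psi_j-\psi_i+m_{ij}\theta\le\pi\quad\text{on }\HH.
\end{equation}

Assume (i) and \eqref{inside}. For an arc $i\to j$, interlacing gives
$0\le\arg f_j-\arg f_i\le\theta$. Summing along a walk, we get
$\arg f_j-\arg f_i\le m_{ij}\theta$ for all $i,j$. Hence the arguments
$\chi_j=\psi_j+\arg f_j$ of the nonzero terms of $F+\ii G=\sum h_jf_j$ differ
by at most $\pi$. If the sum vanishes at $z\in\HH$, then the $\chi_j(z)$ take
exactly two values, which differ by $\pi$. Whenever
$\chi_j(z)-\chi_i(z)=\pi$, the maximum principle shows that $h_jf_j/(h_if_i)$
is constant. So all terms are constant multiples of one of them, which does not
vanish at $z$. The sum is therefore identically zero.

Conversely, suppose that $\sum h_jf_j$ is always stable. Taking the $f_j$
constant and letting all but one tend to zero gives (i). Let
$$P=\{t\in\RR^n:0<t_j-t_i<1\text{ for each arc }i\to j\}.$$
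This set is open and convex, and it contains the point $t_j=j/n$. Moreover
$\sup_P(t_j-t_i)=m_{ij}$. The upper bound follows by summing along walks. For
the lower bound, the closure of $P$ contains each point with $t_k=m_{ik}$ on
the component of $i$ and $t_k$ constant elsewhere.

Fix $z\in\HH$ and $t\in P$, and put $w_j=h_j(z)e^{\ii\theta(z)t_j}$. We claim
that
\begin{equation}\label{nodep}
\sum_j\rho_jw_j\ne0\qquad\text{for all }\rho_1,\ldots,\rho_n>0.
\end{equation}
After adding a constant to all $t_j$, we have $t\in(0,N)^n$ for an integer
$N\ge2$. We need an array $(y_{jk})$, $1\le k\le N$, with row sums $t_j$ and
$$1>y_{j1}>\cdots>y_{jN}>0,\qquad y_{j1}>y_{i1}>y_{j2}>\cdots>y_{iN}
\quad\text{for } i\to j.$$
The array $y^0_{jk}=\bigl(N-k+j/(n+1)\bigr)/N$ satisfies these inequalities.
Let $t^0$ be its vector of row sums. For small $\epsilon>0$, the point
$t^1=(t-\epsilon t^0)/(1-\epsilon)$ lies in $P\cap(0,N)^n$. The array
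$y^1_{jk}=\min\{1,\max\{0,t^1_j-k+1\}\}$ has row sums $t^1_j$ and satisfies the
inequalities weakly. So $y=\epsilon y^0+(1-\epsilon)y^1$ will do.

Define interior points $r_{jk}$ of $E$ by
$\arg(z-r_{jk})=\arg(z-\alpha)+\theta(z)y_{jk}$. Let $f_j$ be the standard
polynomial with zeros $r_{j1},\ldots,r_{jN}$ and $|f_j(z)|=\rho_j$. This tuple
lies in $\mathcal F(D,E)$, and $|\sum h_j(z)f_j(z)|=|\sum\rho_jw_j|$. If this
number is $0$, then $\sum h_jf_j$ is identically zero. Add $\eta(x-z)(x-\bar z)$
to one $f_j$ with $j\in J$. For small $\eta>0$ the tuple stays in
$\mathcal F(D,E)$, since $N\ge2$ and all inequalities between zeros are strict.
The sum becomes $\eta h_j(x)(x-z)(x-\bar z)$, which is not stable. This proves
\eqref{nodep}.

It follows that $0$ is not in the convex hull of the $w_j$, $j\in J$. This is
clear for $|J|\le2$. For $|J|\ge3$ we could otherwise move $0$ into the
interior of the hull by small rotations of the $w_j$, that is, by a small
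change of $t$, and this contradicts \eqref{nodep}. At one point $(z,t)$ we may
therefore choose the branches $\psi_j$ so that
$$|\psi_j(z)-\psi_i(z)+\theta(z)(t_j-t_i)|<\pi\qquad(i,j\in J).$$
Since no two $w_j$ ever point in opposite directions, these inequalities
persist on the connected set $\HH\times P$. Taking the supremum over $t$ gives
\eqref{inside}.
\end{proof}

For example, the recurrence $F=xf_2-f_1$, $G=f_2$ of orthogonal polynomials has
$\psi_1=\pi$ and $\psi_2=\arg(z+\ii)$, so (ii) holds for the single arc
$1\to2$ and $E=\RR$. In general (ii) forces $m_{ij}+m_{ji}\le2$ on $J$, and
$\Delta_{ij}=0$ in the case of equality.

For preservers the arguments can be eliminated. Determinant conditions of a
similar kind, for $2\times2$ matrices and the whole real line, appear in
Fisk \cite{Fisk}.

\begin{theorem}\label{finite}
A matrix of real polynomials is a preserver if and only if the following
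conditions hold.
\begin{enumerate}
\item[(i)] Each column, read downwards, and each row, read from right to left,
is an interlacing sequence in $\pf$.
\item[(ii)] Each $2\times2$ minor is nonnegative for $x\le0$.
\item[(iii)] In each submatrix $\smat p00s$ with $ps\ne0$ the ratio $s/p$ is
constant, and in each submatrix $\smat0qr0$ with $qr\ne0$ the ratio $r/(xq)$ is
constant.
\end{enumerate}
\end{theorem}

\begin{proof}
It suffices to treat two rows $(c_j)$ and $(a_j)$, since a zero row can be
appended to a single row. The columns of a preserver are the images of the
unit vectors. So in both directions we may assume that $c_j,a_j\in\pf$ and
$c_j\sep a_j$. Inputs with zero terms are limits of inputs without them.

Apply Theorem~\ref{pattern} with $E=(-\infty,0]$ and all arcs $i\to j$, $i<j$.
Then $m_{ij}=1$ and $m_{ji}=0$ for $i<j$. For $x>0$ the values $h_j(x)$ lie in
the closed first quadrant. So the inequalities outside $E$ say precisely that,
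up to a common multiple of $2\pi$, we have $0\le\psi_j\le\pi/2$ for $x>0$. With
these branches, the matrix is a preserver if and only if
\begin{equation}\label{phase}
0\le\psi_i-\psi_j\le\pi\quad\text{for }x<0
\end{equation}
whenever $i<j$ are in $J$. Fix such a pair. On $\RR$ we have
$\Delta_{ij}=|h_ih_j|\sin(\psi_i-\psi_j)$. By Lemma~\ref{basic},
${\rm Im}(h_j/c_j)\ge1$ on $\HH$ if $c_j\ne0$, and ${\rm Re}(h_j/a_j)\ge1$ if
$a_j\ne0$. In these two cases, respectively,
\begin{equation}\label{floor}
0<\psi_j-\pi\nu_{c_j}<\pi,\qquad |\psi_j-\pi\nu_{a_j}|<\pi/2.
\end{equation}
Thus \eqref{phase} implies $c_j\sep c_i$, $a_j\sep a_i$, and $\Delta_{ij}\ge0$
for $x\le0$.

Conversely, assume these three statements. If $c_ic_j\ne0$ or $a_ia_j\ne0$,
then \eqref{floor} gives $-\pi<\psi_i-\psi_j<2\pi$, and the sign of
$\Delta_{ij}$ gives \eqref{phase}. Otherwise the two columns form one of the
submatrices in (iii). Then $\psi_i-\psi_j$ equals $\pi(\nu_p-\nu_s+\frac12)$ or
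$\pi(\nu_r-\nu_q-\frac12)$, and \eqref{phase} is equivalent to (iii).
\end{proof}

In particular, submatrices of preservers are preservers, and so are their
reflections in the antidiagonal. This reflection reverses products.

\section{Applications and related topics}

Theorem~\ref{finite} answers, for polynomials in $\pf$, Stahl's question
\cite[Question 6.10]{Stahl} of which matrices preserve interlacing pairs. In
this section we use it to study products and powers of such matrices.

\subsection{Products of nice matrices}

Liu and Wang call a matrix $\smat acbd$ of polynomials with nonnegative
coefficients \emph{nice} if $\deg a,\deg d\le1$, $\deg b\le2$, $c$ is a
positive constant, and $ad-bc\ge0$ for $x\le0$. They showed that nice matrices
are preservers \cite[Proposition 3.10]{LW}, and asked for a description of
their products and for a factorization algorithm \cite[Problem 3.13]{LW}.

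Call a $2\times2$ preserver \emph{elementary} if its entries have degree at
most one and its upper right entry is constant. An elementary matrix is nice
unless this constant is zero. An example is $S=\smat01x0$, with $S^2=xI$.

\begin{theorem}\label{factor}
A $2\times2$ matrix is a preserver if and only if it is a product of elementary
matrices.
\end{theorem}

The proof is an algorithm that removes the zeros of the determinant in turn.
This idea is not ours. It comes from the cascade synthesis of electrical
networks \cite{Dar,You} and from Potapov's factorization theory \cite{Pot}, and
Theorem~\ref{factor} is the counterpart of those results for preservers.

\begin{proof}
Products of preservers are preservers. For the converse, let $\BB$ be the set
of Pick functions $\phi$ with no pole in $[0,\infty)$ and $\phi(0)\ge0$. We use
three simple facts. First, if $0\ne G\in\pf$, then $(G,F)$ is an interlacing
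pair in $\pf$ exactly when $F/G\in\BB$. Second,
\begin{equation}\label{subtract}
\phi\in\BB,\quad \alpha\le\lim_{x\to\infty}\phi(x)/x,\quad\beta\le\phi(0)
\quad\Longrightarrow\quad\phi-\alpha x-\beta\in\BB.
\end{equation}
Third, dividing a preserver by a common factor in $\pf$ of its entries leaves a
preserver. In particular, a preserver multiplied by $S^{-1}=S/x$ is a preserver
whenever it is a polynomial matrix.

Let $M=\smat pqrs$ be a preserver with rows $R_1,R_2$ and determinant $\Delta$.
For an interlacing column $v$ in $\pf$, put $G=R_1v$, $F=R_2v$ and $\phi=F/G$.

\emph{Step 1.} Suppose that $\Delta\ne0$ and $\Delta(x_0)=0$ for some
$x_0\ne0$. We split off an elementary factor and lower $\deg\Delta$. If
$M(x_0)=0$, then $x_0<0$ and the factor is $(x-x_0)I$.

Suppose next that $R_1(x_0)\ne0$. Put $\delta=x_0-x$ if $x_0>0$, and
$\delta=(x-x_0)(x-\bar x_0)$ otherwise. Negative zeros of $\Delta$ have even
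order by Theorem~\ref{finite}, so $\delta$ divides $\Delta$. One entry of $R_1$
is invertible modulo $\delta$. Hence there is a real polynomial $d$ with
$\deg d<\deg\delta$ such that
$$R_1^*=(dR_1-R_2)/\delta$$
is a polynomial row. It is nonzero since $\Delta\ne0$. Consider inputs $v$ with
$G(x_0)\ne0$ and $G^*=R_1^*v\ne0$. These are dense among all inputs of degree
at most any given $N$, because the strictly interlacing pairs of degree $N$
with negative zeros are dense there and form an open set of coefficient
vectors.

The function $\sigma=G^*/G=(d-\phi)/\delta$ has no poles at the zeros of
$\delta$. So its poles are those of $\phi$. They are negative and simple, with
positive residues, and $\sigma(\infty)$ is finite and nonnegative. It follows
that $\sigma>0$ on $[0,\infty)$, that $1/\sigma\in\BB$, and that $G^*\in\pf$.
Write $d=d_0+d_1x$. Then $d_0\ge\delta(0)\sigma(0)>0$, and if $\deg\delta=2$,
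then $d_1\ge\lim_{x\to\infty}x\sigma(x)>0$. Put
$$a=\frac{\delta(0)}{d_0}\quad\text{if }\deg\delta=1,\qquad
a=\frac{\delta(0)}{d_0}+\frac x{d_1}\quad\text{if }\deg\delta=2.$$
By \eqref{subtract}, $(G-aG^*)/G^*=1/\sigma-a\in\BB$. As $a$ does not depend on
$v$, the matrix $M^*$ with rows $R_1^*$ and $R_1-aR_1^*$ is a preserver. We
have $ad-\delta=\gamma x$ for a constant $\gamma$. Here $\gamma=1$ if
$\deg\delta=1$, and otherwise evaluation at the negative zero of $d$ gives
$\gamma\ge0$. Thus
$$M=XM^*,\qquad X=\mat a1{\gamma x}d,$$
where $X$ is nice and elementary, with determinant $\delta$.

If $R_1(x_0)=0$ and $R_2(x_0)\ne0$, we apply this to $SM$ and get $SM=XM^*$.
Then $M=Y\cdot S^{-1}M^*$, where $Y=S^{-1}XS=\smat d\gamma xa$ is elementary.
The matrix $S^{-1}M^*=Y^{-1}M$ has no pole at $0$, since $\delta(0)\ne0$. So it
is a polynomial matrix, and hence a preserver.

\emph{Step 2.} By Step 1 we may assume that $\Delta$ is a monomial or zero. We
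use induction on the number of nonzero coefficients in $M$. Suppose that
$pqrs\ne0$, and put $\phi_1=r/p$ and $\phi_2=s/q$. These lie in $\BB$, and
$\phi(x)$ lies between $\phi_1(x)$ and $\phi_2(x)$ for $x>0$. The polynomials
$ps$ and $qr$ have the same degree or the same order at $0$, since otherwise
$\Delta$ has at least two terms. So one of four cases occurs.
\begin{enumerate}
\item[(1)] Both $\phi_i(x)/x$ have positive limits at $\infty$. Let $\alpha$ be
the smaller limit, and replace $R_2$ by $R_2-\alpha xR_1$.
\item[(2)] Both $\phi_i$ are bounded at $\infty$. Then (1) applies to $SM$,
which amounts to replacing $R_1$ by $R_1-\alpha R_2$ in $M$.
\item[(3)] Both $\phi_i(0)$ are positive. Let $\beta$ be the smaller value, and
replace $R_2$ by $R_2-\beta R_1$.
\item[(4)] Both $\phi_i(0)$ vanish. Then $x$ divides $R_2$, and (3) applies to
$S^{-1}M$.
\end{enumerate}
By \eqref{subtract} the result is a preserver, from which $M$ is recovered by
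elementary left factors. The subtraction kills a leading or a lowest
coefficient. It creates no new nonzero coefficient, because coefficients can
only decrease and they remain nonnegative. So the induction proceeds.

Suppose now that some entry is zero and $\Delta=0$. Then a row or a column
vanishes, and after reflection we may assume that it is a column. If the other
column has two nonzero entries, then (1) or (2) applies with its single ratio.
Otherwise $M$ is a polynomial in $\pf$ times a constant matrix with one nonzero
entry, and this is a product of elementary matrices.

Finally, suppose that some entry is zero and $\Delta\ne0$. Then $\Delta=ps$ or
$\Delta=-qr$, and the two entries concerned are monomials. By
Theorem~\ref{finite}~(i) and (iii), $|\deg p-\deg s|\le1$ in the first case and
$0\le\deg r-\deg q\le2$ in the second. The sign of $\Delta$ then gives
$\deg p=\deg s$ or $\deg r=\deg q+1$ respectively. By interlacing, $M$ is a
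power of $x$ times one of
$$\mat\lambda0\ell\mu,\quad\mat0\lambda{\mu x}\ell,\quad
\mat\ell\lambda{\mu x}0,\quad\mat\lambda\gamma0\mu,\quad
\mat{\lambda x}\ell0{\mu x},$$
where $\lambda,\mu>0$, $\gamma\ge0$ and $\ell=\ell_0+\ell_1x\in\pf$. The first
four are elementary. The last is the product of the elementary matrices
$\smat1{\ell_1/\mu}01$ and $\smat{\lambda x}{\ell_0}0{\mu x}$.
\end{proof}

If we insist on nice factors, we obtain the following.

\begin{corollary}\label{nice}
Let $M$ be a nonsingular $2\times2$ matrix of real polynomials.
\begin{enumerate}
\item[(i)] Suppose that $\det M$ has no negative zero. Then $M$ is a nonempty
product of nice matrices if and only if it is a preserver and is not a lower
triangular matrix with constant diagonal entries.
\item[(ii)] Suppose that the entries of $M$ have no common zero. Then $M$ is a
preserver if and only if $x^kM$ is a product of nice matrices for some $k\ge0$.
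\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mathcal L$ be the semigroup of matrices $\smat\lambda0\ell\mu$ as above.
The product of a nice matrix and a member of $\mathcal L$, in either order, is
nice. No member of $\mathcal L$ is a product of nice matrices: the factors
would have positive constant determinants, hence positive diagonal entries at
$x=1$, and the upper right entry of the product would be positive there.

By Theorem~\ref{finite}, a nonsingular elementary matrix that is not nice has
the form $X=\smat u0v{\mu u}$ with $\mu>0$ and $u\sep v$. If $u$ has no
negative zero, then $X$ lies in $\mathcal L$ or in $x\mathcal L=S^2\mathcal L$.
With Theorem~\ref{factor} this proves (i). If $u$ has a negative zero, then
$v=\beta u+\gamma x$ with $\beta,\gamma\ge0$, and $\gamma>0$ for the factors
occurring in (ii). So (ii) follows from
$xX=\smat10\beta1\,S\,\smat{\mu u}\gamma0u\,S$.
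\end{proof}

\subsection{Larger matrices}

Leander \cite{Lea} asked whether the preservers with entries in $\{0,1,x\}$
generate all preservers with integer coefficients. In view of
Theorem~\ref{factor}, one might at least expect generators of bounded degree.
This fails for every larger size, even if arbitrarily large rectangular factors
are allowed.

\begin{theorem}\label{nofactor}
Let $d\ge0$, $m,n\ge2$ and $(m,n)\ne(2,2)$. There is an $m\times n$ preserver
with integer coefficients that is not a product of preservers, of any sizes,
whose entries have degree at most $d$.
\end{theorem}

\begin{proof}
By reflection and by adding zero rows and columns, it suffices to treat the
size $3\times2$. Let $K>d$, $f=\prod_{k=1}^K(x+2k-1)$, $g=\prod_{k=1}^K(x+2k)$
and
$$B=\begin{pmatrix}f+2g&g\\ f&g\\ f&2f+g\end{pmatrix}.$$
The minors $B[R]$ in the pairs of rows $R=\{1,2\},\{2,3\},\{1,3\}$ are $2g^2$,
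$2f^2$ and $2(f+g)^2$. They are pairwise coprime, and each has $K$ double
negative zeros. By Theorem~\ref{finite}, $B$ is a preserver.

If $B=AC$ with preservers $A$ and $C$, then $B[R]=\sum_JA[R,J]\,C[J]$, where
$J$ runs over pairs of inner indices. For $x\le0$ each term lies between $0$
and $B[R]$. So it is divisible by $B[R]$ and has degree at most $2K$. Thus
\begin{equation}\label{terms}
\text{each term }A[R,J]\,C[J]\text{ is a constant multiple of }B[R].
\end{equation}

Suppose that $B=A_1\cdots A_N$ with preservers of degree at most $d$. Take
$A=A_1\cdots A_t$ and $C=A_{t+1}\cdots A_N$, where $t$ is least such that some
nonzero term has $A[R,J]$ nonconstant. This happens for $t=N$ and not for
$t=0$. In any nonzero term, expand
$$A[R,J]=\sum_{J'}(A_1\cdots A_{t-1})[R,J']\,A_t[J',J].$$
Minors of preservers cannot cancel, so $(A_tC)[J']\ne0$ for each nonzero
summand. By the choice of $t$, the first factor of that summand is constant.
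Hence $\deg A[R,J]\le2d<2K$, and $C[J]$ is a nonconstant divisor of $B[R]$. By
coprimality,
\begin{equation}\label{unique}
\text{if }C[J]\ne0,\text{ then }A[R,J]\ne0\text{ for at most one }R.
\end{equation}

Fix a nonzero term with $A[R,J]$ nonconstant. Write $J=\{i,j\}$, and let $\rho$
be the row outside $R$. By \eqref{unique}, columns $i$ and $j$ of $A$ span the
coordinate plane $R$ over $\RR(x)$. Since row $\rho$ of $B$ is nonzero, there
is a $k$ such that $A_{\rho k}\ne0$ and the row $C_k$ of $C$ is nonzero. Then
$k\notin J$, and each of the column pairs $\{i,k\}$ and $\{j,k\}$ of $A$ has a
nonzero minor in a pair of rows containing $\rho$.

Suppose that $C_k=\phi C_i$ for a rational function $\phi$. The columns of $C$
interlace, so the zeros and poles of $\phi$ are simple. But
$\phi=\pm C[\{j,k\}]/C[J]$ has constant sign for $x<0$, so none of them is
negative. Thus $C[J]$ and $C[\{j,k\}]$ have a common negative zero. By
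\eqref{terms} they divide different minors of $B$, a contradiction. Similarly
$C_k$ is not a multiple of $C_j$.

Therefore \eqref{unique} applies to all three pairs in $\{i,j,k\}$. Any two of
these columns of $A$ span a coordinate plane, and the three columns are
independent. So each has a single nonzero entry, in three different rows. By
Theorem~\ref{finite}~(iii), these entries have the same negative zeros. They
have at least one, since $A[R,J]$ is a nonconstant divisor of $B[R]$. By
\eqref{terms} it is a zero of all three minors of $B$, again a contradiction.
\end{proof}

\subsection{Powers of matrices}

Stahl \cite[Question 6.11]{Stahl} also asked when all entries of all powers of
a matrix have only real zeros. For $2\times2$ matrices, preservation of
interlacing is the only reason, up to similarity and squaring. The first step
of the proof is close to Ndikubwayo's study of three-term recurrences
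\cite{Ndi}.

\begin{proposition}\label{powers}
Let $M$ be a $2\times2$ matrix of nonzero polynomials with nonnegative
coefficients. If all entries of all powers of $M$ are in $\rz$, then $M$ is
similar over $\RR(x)$ to a matrix $W=\smat wuvw$ with nonzero $u,v,w\in\pf$ and
$u\sep w\sep v$. Conversely, for every such $W$, the square $W^2$ is a
preserver and all entries of all powers of $W$ are in $\pf$.
\end{proposition}

\begin{proof}
Let $M=\smat pqrs$, $w=(p+s)/2$ and $e=(p-s)^2/4+qr$. Then $e>0$ for $x>0$. The
upper right entry of $M^k$ is
$$q\,\frac{(w+\sqrt e)^k-(w-\sqrt e)^k}{2\sqrt e}.$$
It is divisible by $w$ for $k=2$, and by $e+\tan^2(j\pi/k)w^2$ for $0<j<k/2$.
Hence $w\in\pf$, and by continuity $e+\lambda w^2\in\pf$ for all $\lambda\ge0$.
So $e/w^2$ takes no negative value on $\HH$. This gives
$|\arg e-2\arg w|<\pi$, and $|\nu_e-2\nu_w|\le1$. Factor $e=uv$ by giving its
zeros, in decreasing order, alternately to $v$ and $u$. Then
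$\nu_u=\lfloor\nu_e/2\rfloor$ and $\nu_v=\lceil\nu_e/2\rceil$, so
$u\sep w\sep v$. The matrices $M$ and $W$ are not scalar and have the same
characteristic polynomial, so they are similar.

Conversely, $W^2=\smat{w^2+uv}{2uw}{2vw}{w^2+uv}$. Since $w/u+v/w$ and
$-w/v-u/w$ are Pick functions, we have $uw\sep w^2+uv\sep vw$. As $\det W^2$ is
a square, $W^2$ is a preserver by Theorem~\ref{finite}. It remains to apply its
powers to the columns of $I$ and of $W$.
\end{proof}

\subsection{Genus polynomials of triangular prisms}

Stahl \cite[Conjecture 6.9]{Stahl} conjectured that the genus polynomials of
certain linear families of graphs have only negative zeros. Of the eight
families listed in \cite[Example 3.6]{LW}, the triangular prisms are the only
one left undecided there. Another three-dimensional system, that of the
iterated claws, was treated in \cite{GMTW}. According to Stahl's computation,
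which we take as quoted in \cite{LW}, the genus polynomials of the prisms are
the first entries of $M_8^kv_8$, where
$$M_8=\begin{pmatrix}0&162x&54\\ 24x^2&72x&12+108x\\ 11x^2&15x+117x^2&1+72x
\end{pmatrix},\qquad v_8=\begin{pmatrix}8\\ 4+4x\\ 1+7x\end{pmatrix}.$$
The matrix $M_8$ is not a preserver, since one of its minors is $-1296x^2$.
However, a constant change of basis makes it one.

\begin{proposition}
For every $k\ge0$, the first entry of $M_8^kv_8$ has only real negative zeros.
\end{proposition}

\begin{proof}
Put $y=18x$. With
$$T=\begin{pmatrix}54&0&0\\ 6&6&0\\ 0&0&1\end{pmatrix}\quad\text{we have}\quad
N=T^{-1}M_8T=\begin{pmatrix}y&y&1\\ 3y+\frac23y^2&3y&1+y\\[2pt]
5y+4y^2&5y+\frac{13}6y^2&1+4y\end{pmatrix}.$$
In the variable $y$, the zeros of the entries other than $0$ are $-\frac92,-1$
in the second row and $-\frac54,-\frac{30}{13},-\frac14$ in the third. So
condition (i) of Theorem~\ref{finite} holds, and (iii) is vacuous. The
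$2\times2$ minors of $N$ are
$$\begin{pmatrix}
-\frac23y^3&-2y+\frac13y^2&-2y+y^2\\[2pt]
-\frac{11}6y^3&-4y&-4y+\frac{11}6y^2\\[2pt]
-\frac{13}6y^3+\frac{13}9y^4&-2y+\frac{11}3y^2-\frac43y^3&
-2y+\frac{29}6y^2-\frac{13}6y^3
\end{pmatrix},$$
and every term is nonnegative for $y\le0$. Hence $N$ is a preserver. The column
$T^{-1}v_8$ has entries $\frac4{27}$, $\frac{14}{27}+\frac23x$ and $1+7x$, so
it is interlacing. The first entry of $M_8^kv_8$ is $54$ times that of
$N^kT^{-1}v_8$, and so it lies in $\pf$. Its constant term is $8$ for $k=0$ and
$54$ for $k\ge1$.
\end{proof}

Two questions are not settled here. Proposition~\ref{powers} concerns only
$2\times2$ matrices, and outside the range of Corollary~\ref{nice}~(i) we have
not determined exactly when the triangular factors in Theorem~\ref{factor} can
be avoided. The first of these suggests the following.

\begin{problem}
For $n\ge3$, which $n\times n$ polynomial matrices have a power that is similar
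over $\RR(x)$ to a preserver?
\end{problem}

\begin{thebibliography}{99}
\bibitem{AW} C.A. Athanasiadis and D.G. Wagner, Veronese sections and
interlacing matrices of polynomials and formal power series, arXiv:2404.12989.
\bibitem{BHL} A.C. Bartlett, C.V. Hollot and L. Huang, Root locations of an
entire polytope of polynomials: it suffices to check the edges, Math. Control
Signals Systems 1 (1988) 61--71.
\bibitem{Bra} P. Br\"and\'en, Unimodality, log-concavity, real-rootedness and
beyond, in: Handbook of Enumerative Combinatorics, CRC Press, 2015,
pp.~437--483.
\bibitem{CS} M. Chudnovsky and P. Seymour, The roots of the independence
polynomial of a clawfree graph, J. Combin. Theory Ser. B 97 (2007) 350--357.
\bibitem{Dar} S. Darlington, Synthesis of reactance 4-poles which produce
prescribed insertion loss characteristics, J. Math. Phys. 18 (1939) 257--353.
\bibitem{Fisk} S. Fisk, Polynomials, roots, and interlacing,
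arXiv:math/0612833.
\bibitem{GMTW} J.L. Gross, T. Mansour, T.W. Tucker and D.G.L. Wang, Iterated
claws have real-rooted genus polynomials, arXiv:1501.06105.
\bibitem{Lea} M. Leander, Compatible polynomials and edgewise subdivisions,
arXiv:1605.05287.
\bibitem{LW} L.L. Liu and Y. Wang, A unified approach to polynomial sequences
with only real zeros, Adv. in Appl. Math. 38 (2007) 542--560;
arXiv:math/0509207.
\bibitem{Ndi} I. Ndikubwayo, Criterion of reality of zeros in a polynomial
sequence satisfying a three-term recurrence relation, arXiv:1812.08601.
\bibitem{Pot} V.P. Potapov, The multiplicative structure of $J$-contractive
matrix functions, Trudy Moskov. Mat. Obshch. 4 (1955) 125--236.
\bibitem{RS} Q.I. Rahman and G. Schmeisser, Analytic Theory of Polynomials,
Oxford University Press, 2002.
\bibitem{SV} C.D. Savage and M. Visontai, The $s$-Eulerian polynomials have
only real roots, Trans. Amer. Math. Soc. 367 (2015) 1441--1466.
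\bibitem{Stahl} S. Stahl, On the zeros of some genus polynomials, Canad. J.
Math. 49 (1997) 617--640.
\bibitem{You} D.C. Youla, A new theory of cascade synthesis, IRE Trans. Circuit
Theory 8 (1961) 244--260.
\end{thebibliography}

\end{document}
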